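# Sound Waves and Temporal Fluctuations of Granular Material in a Vibrating Box

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the time dependent state of a granular bed on a vibrating plate from the compressible form of Haff's kinetic theory. For many layers of nearly elastic particles, at any fixed acceleration $\Gamma$, a multiple-scale expansion reduces the theory to a Burgers equation for a sound wave, coupled to a Bessel equation for the mean temperature. The reduction has no adjustable parameter. We prove that the reduced equations always have a solution, and we find an explicit acceleration $\Gamma_*$ that separates two regimes. Below $\Gamma_*$ the temperature rises with height from the plate, and in deep beds the usual scaling in $Af$ breaks down, where $A$ and $f$ are the amplitude and frequency of the vibration. Well above $\Gamma_*$ the scaling holds, and we bound the error and compute its leading term. In this regime the periodic fluctuations of the pressure, velocity, height and temperature are proportional to $1$, $1/f$, $1/f^2$ and $A$, with explicit coefficients.

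## 1. Introduction

Vibrated granular material shows convection, surface patterns and density inversion. These phenomena develop from a horizontally uniform state, in which the plate supplies the energy lost in collisions. We are concerned with how this state varies during one cycle. The plate is at height $A\sin\omega t$, with $\omega=2\pi f$ and $\Gamma=A\omega^2/g$.

The time averaged state has been studied extensively. Luding *et al.* [1] and Warr *et al.* [2] found that the expansion of the bed is a function of $Af$. Lee [3], using the theory of Haff [4], and Kumaran [5] derived this scaling. Such theories replace the plate by a steady source of heat at the bottom [3,5–7].

Lee [8] then studied the time dependence. In his simulations the fluctuations of the pressure and the height scaled in $Af$, those of the velocity and the temperature did not, and a wave crossed the bed. His quasi-incompressible solution of Haff's equations moved as one block and contradicted these data. He left the compressible problem open.

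The waves have since been observed and computed many times. Goldshtein *et al.* [9] described them as shocks, and McNamara and Barrat [10] noted that they carry energy. Bougie *et al.* [11] integrated the compressible equations numerically and found agreement with molecular dynamics. Huntley *et al.* [12] concluded, from measurements and numerical solutions, that damped sound heats the interior and can make the temperature rise with height.

The closest analytic work is of two kinds. Soto [13], and Soto and Mansour [14], derived steady boundary conditions in the limit of infinite frequency. Wakou *et al.* [15] described the center of mass by a Langevin equation with fitted coefficients, which takes the temperature as an input. To our knowledge, no analytic theory has determined the wave and the temperature together at finite $\Gamma$.

In the present paper we give such a theory. The wave sets the temperature by heating the bed, and the temperature sets the speed and damping of the wave. We obtain the coupled equations, the four periodic fluctuations, and the condition for scaling in $Af$. The reduction is a systematic asymptotic expansion, whose convergence we do not prove. The existence theorem and the bounds are proved for the reduced equations.

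Section 2 gives exact restrictions on any periodic motion. The reduced equations are derived in Sec. 3 and analyzed in Sec. 4. Section 5 gives explicit waves. In Sec. 6 we examine the assumptions and compare with the simulations of Ref. [8], and Sec. 7 concludes.

## 2. Exact Relations

Let $\mu$ be the mass of the bed per unit area. Let $P$, $V$ and $Y$ be the pressure on the plate and the velocity and height of the center of mass, each averaged over many cycles at fixed phase. We call these averages the *locked* parts. The variance of an observable is the variance of its locked part plus its variance from cycle to cycle. Below, $\delta$ denotes the standard deviation of the locked part.

For any interaction between the particles, Newton's law gives

$$\mu\dot V=P-\mu g,\qquad \dot Y=V. \tag{1}$$

If the plate does not pull on the bed, then $P\ge0$. The mean of $P$ is $\mu g$, so its Fourier coefficients obey $|P_n|\le\mu g$. Hence $|V_n|\le g/(|n|\omega)$ and $|Y_n|\le g/(n\omega)^2$ for $n\neq0$. Also, $V$ has zero mean and cannot decrease faster than $g$. Together with Parseval's identity, these facts give

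$$|V|\le\frac{g}{2f},\qquad \delta V\le\frac{g}{2\sqrt3\,f},\qquad \delta Y\le\frac{g}{12\sqrt5\,f^2}. \tag{2}$$

All three bounds are attained by a body that hits the plate once per cycle.

For $f=100$ Hz the first bound is $4.9$ cm/s. At $A=0.03$ cm the block solution requires $6\pi$ cm/s and is therefore impossible. The measured maximum was about $2.4$ cm/s [8].

Equation (2) also shows that $\delta Y\to0$ as $f\to\infty$ at fixed $Af$. A height fluctuation that remains a nonzero function of $Af$ must therefore come from the cycle-to-cycle part. No solution with the period of the plate can produce it.

## 3. Kinetic Theory

Consider particles of diameter $d$ separated by gaps $s\ll d$. The density is $\rho=\rho_o(1+s/d)^{-3}$, and the fluctuation energy per unit mass is $E=T/2$. In Haff's theory [4,8] the pressure, longitudinal viscosity, heat flux and dissipation per unit volume are

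$$p=k_1d\rho\frac Ts,\qquad k_2d^2\rho\frac{\sqrt T}{s},\qquad -k_3d^2\rho\frac{\sqrt T}{s}\,\partial_y\frac T2,\qquad k_4\rho\frac{T^{3/2}}{s},$$

with constants $k_i$.

As in Ref. [7], we use as coordinate the mass $x$ per unit area below a given particle, so that $\partial_y=\rho\,\partial_x$. We introduce the free volume $w=1/\rho-1/\rho_o\simeq3s/(\rho_od)$ and the thermal velocity $c=(3k_1T)^{1/2}$. We set $\rho=\rho_o$ in the coefficients, but keep the time dependence of $w$. The conservation laws become

$$w_t=v_x,\qquad v_t=-\sigma_x-g,\qquad E_t=-\sigma v_x+\ell_\kappa(pc_x)_x-\frac{pc}{\ell_c}, \tag{3}$$

$$\sigma=p-\ell_\eta\frac{p\,v_x}{c},\qquad pw=c^2,\qquad E=\frac{c^2}{\gamma-1}. \tag{4}$$

Here $\gamma=1+6k_1$, and

$$\ell_\eta=k_2(3/k_1)^{1/2}\rho_od,\qquad \ell_\kappa=k_3(3k_1^3)^{-1/2}\rho_od,\qquad \ell_c=(3k_1^3)^{1/2}\rho_od/k_4 .$$

Both $\ell_\eta$ and $\ell_\kappa$ are comparable to the mass of one layer, and $\ell_c\sim\ell_\kappa/(1-e^2)$, where $e$ is the restitution coefficient.

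A dilute, nearly elastic gas obeys the same equations, with $w=1/\rho$ and the usual adiabatic index $\gamma$. Our results therefore cover both dense and dilute beds.

The block solution follows from dropping $w_t$. For that solution $\delta p/p\sim\Gamma$, so the dropped term changes $v$ across the bed by about $\omega\Gamma c^2/g$. Relative to $A\omega$, this is $(\omega c/g)^2$, however small $s/d$ may be. Block motion thus needs $\omega c/g\ll1$, and a high density is not enough.

We define

$$\epsilon^2=\frac{\ell_\kappa}{\mu},\qquad \lambda^2=\frac{\mu^2}{\ell_\kappa\ell_c},\qquad a=\frac{\ell_\eta}{\ell_\kappa}. \tag{5}$$

For $N$ layers, $\epsilon\sim N^{-1/2}$ and $\lambda\sim N\sqrt{1-e^2}$. In a dense bed, $\lambda$ is the depth divided by the dissipation length of Ref. [8]. We let $\epsilon\to0$ with $\lambda$ and $\Gamma$ fixed and arbitrary. In this limit steepening, damping, conduction and cooling all enter at the same order.

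Let $m=1-x/\mu$, so that the plate is at $m=1$ and the top is at $m=0$. We write $v=(g/\omega)u$ and $c=c_*U$, with $c_*=g/(\epsilon\omega)$. We measure $t$ in units of $1/\omega$, stresses in $\mu g$, $E$ in $c_*^2$, and $w$ in $c_*^2/(\mu g)$. Then

$$w_t=-\epsilon^2u_m,\qquad u_t=\sigma_m-1,\qquad E_t=\epsilon^2\sigma u_m+\epsilon^3Q, \tag{6}$$

where

$$\sigma=p\,(1+a\epsilon^3u_m/U),\qquad Q=(pU_m)_m-\lambda^2pU .$$

At the plate, $u=\Gamma\cos t$ and $U_m=0$, so energy enters only as mechanical work. The stress and the energy flux vanish at the top.

We need two exact consequences of (6). Eliminating $w$ and $E$ gives

$$p_t=\epsilon^2\frac{\gamma p^2}{U^2}u_m+\epsilon^3(\gamma-1)\frac{p}{U^2}\Big(Q+a\epsilon^2\frac{p\,u_m^2}{U}\Big). \tag{7}$$

For a periodic state, time averaging gives $\langle u\rangle=0$ and $\langle\sigma\rangle=m$. Adding $\epsilon^2u$ times the momentum equation to the energy equation and averaging gives

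$$\langle\sigma u\rangle_m+\epsilon\langle Q\rangle=0. \tag{8}$$

We now apply the standard expansion for weakly nonlinear short waves [16]. Let $\bar U(m)$ be the time average of $U$, and put

$$u=u_0+\epsilon u_1+\dots,\qquad p=m+\epsilon p_1+\epsilon^2p_2+\dots,\qquad U=\bar U+\epsilon U_1+\dots \tag{9}$$

The terms depend on $m$ and are $2\pi$-periodic in the phase

$$\theta=t-\frac1\epsilon\int_m^1\frac{dm'}{Z(m')} .$$

Thus $\partial_m\to\partial_m+(\epsilon Z)^{-1}\partial_\theta$. We keep only the upward wave, since it will turn out to be absorbed before it reaches the top.

At lowest order, the momentum equation, Eq. (7) and the energy equation give

$$u_{0\theta}=\frac{p_{1\theta}}Z,\qquad p_{1\theta}=\frac{\gamma m^2u_{0\theta}}{\bar U^2Z},\qquad \frac{2\bar UU_{1\theta}}{\gamma-1}=\frac{m\,u_{0\theta}}Z .$$

Hence

$$Z=\frac{\sqrt\gamma\,m}{\bar U},\qquad p_1=Zu_0,\qquad U_1=\frac{\gamma-1}{2\sqrt\gamma}\,u_0 . \tag{10}$$

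For the next order, set $\beta=(\gamma+1)/(2\gamma)$. From (10),

$$\sigma-p\simeq\frac{\epsilon^2a\,u_{0\theta}}{\sqrt\gamma},\qquad \frac{\gamma p^2}{U^2}\simeq Z^2\Big(1+\frac{2\epsilon\beta Zu_0}{m}\Big),\qquad Q\simeq\frac{mU_{1\theta\theta}}{\epsilon Z^2}.$$

The momentum equation and Eq. (7) then give

$$\begin{aligned}Zu_{1\theta}-p_{2\theta}&=Z(Zu_0)_m+\frac a{\sqrt\gamma}\,u_{0\theta\theta},\\ p_{2\theta}-Zu_{1\theta}&=Z^2u_{0m}+\frac{2\beta Z^2}{m}u_0u_{0\theta}+\frac{(\gamma-1)^2}{2\gamma^{3/2}}\,u_{0\theta\theta}.\end{aligned} \tag{11}$$

The sum of these equations contains $u_0$ alone. In terms of $W=\sqrt Z\,u_0$, it is

$$-W_m=\frac{\beta}{m\sqrt Z}\,WW_\theta+\frac b{Z^2}\,W_{\theta\theta},\qquad W(1,\theta)=\sqrt{Z(1)}\;\Gamma\cos\theta, \tag{12}$$

with

$$b=\frac a{2\sqrt\gamma}+\frac{(\gamma-1)^2}{4\gamma^{3/2}}.$$

In (8), the leading terms are $\langle\sigma u\rangle=\epsilon\langle W^2\rangle$, $\langle pU_m\rangle=m\bar U'$ and $\langle pU\rangle=m\bar U$. From now on we write $U$ for $\bar U$. Then

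$$(mU')'-\lambda^2mU=-\Phi',\qquad \Phi=\langle W^2\rangle, \tag{13}$$

with $U'(1)=0$, and with $mU'\to0$ and $\Phi\to0$ as $m\to0$. The function $\Phi$ is the energy flux of the wave.

The oscillating part of the condition $U_m=0$ is met in a thermal layer of thickness $\epsilon^{3/2}$ at the plate. There $U$ and $w$ change by $O(\epsilon^{3/2})$, so by (6) $u$ changes by only $O(\epsilon)$. By (8), the mean energy flux passes through the layer unchanged at leading order. The boundary conditions in (12) and (13) are therefore unaffected.

Equations (12) and (13), with $Z=\sqrt\gamma\,m/U$, form a closed system.

## 4. Temperature and Fluctuations

### 4.1 Existence of the solution

A subscript $b$ will denote a value at the plate. Multiplying (12) by $W$ and averaging gives

$$\Phi'=\frac{2b}{Z^2}\langle W_\theta^2\rangle\ \ge\ \frac{2bU^2}{\gamma m^2}\,\Phi . \tag{14}$$

The inequality is Wirtinger's, and it applies because $\langle W\rangle=0$. Thus $\chi=\Phi/\Phi_b$ increases from $0$ to $1$. The probability measure $\nu=d\chi$ describes where the injected energy becomes heat.

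The measure $\nu$ determines the temperature. With $I_n$ and $K_n$ the modified Bessel functions, define

$$r=\frac{I_1(\lambda)}{I_0(\lambda)},\qquad h(m)=\frac{I_0(\lambda m)}{I_0(\lambda)},\qquad \psi(m)=\lambda\big[I_1(\lambda)K_0(\lambda m)+K_1(\lambda)I_0(\lambda m)\big].$$

Both $h$ and $\psi$ solve the homogeneous form of (13), and both equal $1$ at the plate. The function $h$ is regular at $m=0$ and increasing. The function $\psi$ is decreasing, with $\psi'(1)=0$. Their Wronskian is $m(h'\psi-h\psi')=\lambda r$. Therefore

$$U(m)=\frac{\Phi_b}{\lambda r}\int h(m_<)\,\psi(m_>)\,d\nu(m'), \tag{15}$$

where $m_<$ and $m_>$ are the smaller and larger of $m$ and $m'$.

At the plate, $\Phi_b=\sqrt\gamma\,\Gamma^2/(2U_b)$ by (12). Setting $m=1$ in (15) gives

$$U_b^2=\frac{\sqrt\gamma\,\Gamma^2}{2\lambda r}\,\vartheta,\qquad \vartheta=\int h\,d\nu,\qquad \frac1{I_0(\lambda)}\le\vartheta\le1 . \tag{16}$$

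The kernel in (15) lies between $h(m)h(m')$ and $\psi(m)h(m')$, so

$$h(m)\le \frac{U(m)}{U_b}\le\psi(m). \tag{17}$$

Steady theories put all the heat at the plate, which corresponds to $\vartheta=1$ and $U=U_bh$. Finally, integrating (14) gives

$$\chi(m)\le\exp\Big[-\frac{2bU_b^2}{\gamma}\int_m^1\frac{h^2}{m'^2}\,dm'\Big]. \tag{18}$$

**Result 1.** *Equations (12) and (13) have a solution with positive, bounded $U$ for every $\Gamma>0$ and $\lambda>0$.*

*Proof.* Take any probability measure $\nu$ on $[0,1]$. Define $U_b$ by (16), then $\Phi_b=\sqrt\gamma\,\Gamma^2/(2U_b)$, and then $U$ by (15). This $U$ is continuous on $(0,1]$ and obeys (17).

Equation (12) is now a viscous Burgers equation on the circle, with time $1-m$ and continuous positive coefficients. On each interval $[m_0,1]$ it has a unique solution, smooth in $\theta$, which depends continuously on the coefficients and the data. By (14) and (18), its flux defines a new probability measure $\tilde\nu$.

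Suppose that $\nu_n\to\nu$ weakly. The kernel in (15) is continuous on $[m_0,1]\times[0,1]$, so $U_n\to U$ uniformly on each $[m_0,1]$. Then $\chi_n\to\chi$ pointwise on $(0,1]$, and $\tilde\nu_n\to\tilde\nu$ weakly.

The probability measures on $[0,1]$ form a compact convex set, so the Schauder–Tychonoff theorem gives a fixed point. It solves (12) and (13). By (18), $\Phi$ vanishes like $e^{-{\rm const}/m}$ or faster at the top, so (15) is bounded there. ∎

We do not claim uniqueness. The results in the rest of this section hold for every solution.

### 4.2 The threshold for scaling

Define

$$\Gamma_*=\lambda\Big(\frac{\sqrt\gamma}{b}\Big)^{1/2},\qquad G=\frac\Gamma{\Gamma_*}. \tag{19}$$

For example, dilute smooth disks have $\gamma=2$, $a=1/8$ and $\lambda^2=\pi N^2(1-e^2)/4$, where $N$ is the number of disks per horizontal length $d$. For them,

$$\Gamma_*=\sqrt{8\pi/3}\;N\sqrt{1-e^2}.$$

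By (16), the bottom temperature is proportional to $(Af)^2\vartheta$. Scaling in $Af$ therefore means that $\vartheta$ does not depend on $\Gamma$.

**Result 2.**

*(a) The mean temperature rises with height from the plate if $\Gamma<\Gamma_*$, and falls if $\Gamma>\Gamma_*$. More precisely, $U'(1)=0$ and*

$$U''(1)=\lambda^2U_b\,(1-G^2). \tag{20}$$

*(b) For all $\lambda$ and $\Gamma$,*

$$1-\frac{4r^2}{G^2}\le\vartheta\le1 . \tag{21}$$

*As $\Gamma\to\infty$ at fixed $\lambda$,*

$$\vartheta=1-\frac{r^2}{G^2}+o(G^{-2}). \tag{22}$$

*(c) As $\Gamma\to0$ at fixed $\lambda$, $\vartheta\to1/I_0(\lambda)$. For $\lambda\ge2$ and $G\ge e^{-\lambda/4}$,*

$$\vartheta\le CG^2, \tag{23}$$

*where $C$ depends only on $\gamma$ and $b$.*

*Proof.* (a) At the plate $\langle W_\theta^2\rangle=Z_b\Gamma^2/2$. The equality in (14) gives $\Phi'(1)=b\Gamma^2U_b/\sqrt\gamma=\lambda^2G^2U_b$. Substitution into (13) gives (20).

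(b) From (16) and (19),

$$\frac{2bU_b^2}{\gamma}=\frac{G^2\lambda\vartheta}{r}. \tag{24}$$

The ratio $I_1/I_0$ is increasing, so $h'\le\lambda rh$. Hence

$$\int_m^1\frac{h^2}{m'^2}\,dm'\ \ge\ \frac{1-h^2}{2\lambda r}\ \ge\ \frac{1-h}{2\lambda r}.$$

Equation (18) becomes $\chi\le e^{-k(1-h)}$, with $k=G^2\vartheta/(2r^2)$. Integrating by parts,

$$1-\vartheta=\int_0^1h'\chi\,dm\ \le\ \frac{1-e^{-k}}k\ \le\ \frac2{2+k}.$$

The last step is the inequality $\tanh(k/2)\le k/2$. Thus $\vartheta(2+k)\ge k$. Dividing by $\vartheta$ gives $2+G^2\vartheta/(2r^2)\ge G^2/(2r^2)$, which is (21).

For (22), write (12) for $W/W_b$ in the variable $\xi=\Gamma^2(1-m)$, where $W_b=\sqrt{Z_b}\,\Gamma$. At fixed $\xi$, (17) gives $U/U_b\to1$. The nonlinear coefficient is $O(1/\Gamma)$, and the diffusion coefficient has a finite limit. So $\chi$ approaches $\exp[-G^2\lambda(1-m)/r]$.

Since $h$ is convex, the bound $\chi\le e^{-k(1-h)}$ decays exponentially in $\xi$, uniformly for large $\Gamma$. Dominated convergence then gives $1-\vartheta\simeq h'(1)\,r/(G^2\lambda)=r^2/G^2$.

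(c) Differentiate (12) with respect to $\theta$ and apply the maximum principle. As long as $W_b\zeta<1$, this gives

$$|W_\theta|\le\frac{W_b}{1-W_b\zeta},\qquad \zeta(m)=\int_m^1\frac{\beta\,dm'}{m'\sqrt Z}.$$

By (17), $W_b\zeta\le\beta\Gamma J(m)$, where $J(m)=\int_m^1\psi^{1/2}m'^{-3/2}dm'$.

Choose $m$ such that $\beta\Gamma J(m)\le1/2$. Then $|W_\theta|\le2W_b$ on $[m,1]$. Since $W_b^2=2\Phi_b$, Eqs. (14), (17) and (24) give $\chi'\le8G^2\lambda\vartheta\psi^2/(rm'^2)$ there. Splitting the integral for $\vartheta$ at $m$, we find

$$\vartheta\le h(m)+\frac{8G^2\lambda}{r}\,\vartheta\int_m^1\frac{h\psi^2}{m'^2}\,dm'. \tag{25}$$

At fixed $\lambda$, any $m>0$ is allowed once $\Gamma$ is small enough. Letting $\Gamma\to0$ and then $m\to0$ proves the first claim.

For the second, put $m=1-z/\lambda$ with $0\le z\le\lambda/2$. Up to constants, $h$ and $\psi$ are bounded by $e^{-z}$ and $e^{z}$. So $\beta\Gamma J$ is bounded by a constant times $Ge^{z/2}$, and the coefficient of $\vartheta$ on the right of (25) by a constant times $G^2e^z$.

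Choose $e^z=\kappa/G^2$, with $\kappa<1$ small enough that both quantities are at most $1/2$. This choice is allowed for $e^{-\lambda/2}\le G^2\le\kappa$, and it gives $\vartheta\le2h(m)\le CG^2$. For $G^2>\kappa$, (23) follows from $\vartheta\le1$. ∎

The steady picture is thus recovered for $\Gamma\gg r\Gamma_*$, with the error given by (21) and (22). In a deep bed with $\Gamma\ll\Gamma_*$, it overestimates the bottom temperature by a large factor, and it gives the wrong sign for the temperature gradient near the plate.

### 4.3 The four fluctuations

In physical units, (16) reads

$$c_b^2=\frac{\sqrt\gamma}{2}\Big(\frac{\ell_c}{\ell_\kappa}\Big)^{1/2}\frac{\vartheta}{r}\,(A\omega)^2 . \tag{26}$$

By (10), the pressure on the plate is

$$P=\mu g\,\big(1+\sqrt2\,\Pi\cos\omega t\big),\qquad \Pi=\sqrt{\frac\gamma2}\,\frac{A\omega}{c_b}=\Big(\frac{\gamma\ell_\kappa}{\ell_c}\Big)^{1/4}\Big(\frac r\vartheta\Big)^{1/2}. \tag{27}$$

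The velocity and the height follow from (1).

For the temperature, (10) shows that the oscillating part of $E$ is $\epsilon mu_0/Z$. We integrate it over the mass by parts, using $\theta_m=1/(\epsilon Z)$. Only the endpoint at the plate contributes at leading order, and the result is $\epsilon^2\Gamma\sin t+O(\epsilon^3)$. In physical units this is $gA\sin\omega t$, the work done by the plate against the weight of the bed.

Let $\tau$ be the mass average of $T=2E$. We have found:

**Result 3.** *To leading order in $\epsilon$,*

$$\delta P=\Pi\,\mu g,\qquad \delta V=\Pi\,\frac g\omega,\qquad \delta Y=\Pi\,\frac g{\omega^2},\qquad \delta\tau=\sqrt2\,gA . \tag{28}$$

*For $\Gamma\gg r\Gamma_*$, $\Pi$ is independent of $A$ and $f$. The formula for $\delta\tau$ holds at every $\Gamma$ and contains no material constant.*

The first form of $\Pi$ in (27) is the one assumed by Wakou *et al.* [15]. In the present regime their fitted coefficient is replaced by $\sqrt\gamma$, and the thermal velocity is given by (26).

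## 5. Properties of the Waves

We first let $\lambda\to0$ at fixed $G$. By (17) the temperature becomes uniform, and by (24) $bU^2/\gamma\to G^2$. The nonlinear term in (12) is $O(\lambda)$. The wave is therefore

$$u_0=\frac{\Gamma}{\sqrt m}\,\exp\Big[-G^2\Big(\frac1m-1\Big)\Big]\cos\theta,\qquad \theta=\omega t-\frac{\omega c_b}{\sqrt\gamma\,g}\ln\frac1m , \tag{29}$$

with $t$ in physical units. The amplitude decreases all the way up if $G^2\ge1/2$. Otherwise it first grows, and peaks at $m=2G^2$.

Integrating (13) once, with $\Phi_b\simeq\lambda^2U/2$, gives the small temperature gradient:

$$\frac{U'}{U}=\frac{\lambda^2}{2}\Big[m-\frac1m\,e^{-2G^2(1/m-1)}\Big]. \tag{30}$$

We next consider $\lambda\gg1$, in a range of depths where the wave has steepened into a sawtooth and conduction is negligible. This is the weak-shock approximation used for stellar atmospheres [17], with collisions in place of radiation as the cooling mechanism.

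Let the sawtooth run between $\pm W_s$, so that $\Phi=W_s^2/3$. Equations (12) and (13) reduce to

$$W_s'=\frac{\beta W_s^2}{\pi m\sqrt Z},\qquad \frac{\lambda^2\sqrt\gamma\,m^2}{Z}=\frac{2\beta W_s^3}{3\pi m\sqrt Z}.$$

Eliminating $Z$ gives $(W_s^{-4})'=-8\beta^2/(3\pi^2\sqrt\gamma\,\lambda^2m^4)$. Hence

$$W_s^{-4}=\frac{8\beta^2}{9\pi^2\sqrt\gamma\,\lambda^2}\,(m^{-3}-K),$$

where $K$ is a constant. In physical units, the velocity jump and the thermal velocity are

$$\Delta v=\frac{3g}{4\beta f}\,\frac1{1-Km^3},\qquad c^2=\frac{9\sqrt\gamma\;g^2\ell_c}{128\,\beta^2f^2\mu m}\,\frac1{(1-Km^3)^3}. \tag{31}$$

When $1-Km^3$ is of order one, both the neglected conduction and the relative width of the shock are of order $(\lambda m)^{-2}$. The solution is therefore consistent for $m\gg1/\lambda$.

For $K>0$ the temperature has a minimum at $Km^3=1/10$. Higher up, the jump tends to $3g/(4\beta f)$, and $c^2$ is inversely proportional to the pressure. Neither then depends on $A$, the viscosity or the conductivity. In a dilute gas, hydrostatic balance turns this into the linear law $dc^2/dy=g$.

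This upturn is an explicit form of the mechanism proposed in Ref. [12]. It does not need the density-gradient term in the heat flux used in Ref. [6]. The constant $K$ depends on the region near the plate, which we have not solved for $\lambda\gg1$. We have also not determined for which $\Gamma$ the sawtooth forms, and Eq. (31) is conditional on its formation.

## 6. Validity of Assumptions

We first check the expansion against its own solution. The Mach number is $\epsilon u/U$, and the wavelength relative to the scale height is of order $\epsilon/U$. Both are small. The pressure stays positive, so the bed remains in contact with the plate even for $\Gamma>1$.

The ratio of $\omega$ to the collision frequency is of order $\epsilon U/m$. It is small except for $m\lesssim\epsilon$, where the wave is exponentially weak by (18). This justifies both the Navier–Stokes description of the wave and the neglect of reflection from the top.

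At fixed $\lambda$ we have $1-e=O(\epsilon^4)$. Inelastic corrections to the transport coefficients are then negligible, and so are losses at a plate with a similar restitution coefficient.

The limit $\epsilon\to0$ is taken before any limit in $\Gamma$ or $\lambda$. At fixed $N$, a sufficiently high frequency exceeds the collision frequency, and the kinetic boundary condition of Refs. [5,13] should be used instead.

We now compare with Ref. [8]. The pressure fluctuations there were comparable to the mean pressure, so only qualitative agreement can be expected. The theory reproduces several observations that the block solution missed:

1. The pressure peaks at phase $0$, as in (27), and not at $3\pi/2$.
2. The oscillations of $P$ and $V$ are smaller than the block values by the common factor $\sqrt\gamma\,g/(\omega c_b)$. Both were found to be smaller by about an order of magnitude.
3. These oscillations do not grow in proportion to $A$, because the bed heats up and its impedance falls.
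4. The temperature pulse travels with the velocity pulse, as in (10).
5. In a dense bed of depth $y_o$ the wave speed is $\sqrt\gamma\,g(y_o-y)/c$. For the solution (29), it decreases with both $y$ and $A$.
6. The initial decay rate of (29) is $(G^2-1/2)/y_o$, which increases with $A$.

One observation is not reproduced. The measured wave speed changed little between $f=50$ and $100$ Hz at equal $A$, whereas (26) makes it inversely proportional to $f$ at large $\Gamma$.

The measured standard deviations also contain the cycle-to-cycle part, which a deterministic theory does not give. Suppose that this part depends on the drive only through the mean state. It is then a function of $Af$ for $\Gamma\gg\Gamma_*$. Under this additional assumption, (28) accounts for the observed pattern:

- The pressure scales, because its locked part is constant.
- The height scales, because its locked part is negligible. The cycle-to-cycle motion has frequency of order $g/c$ [15], so the ratio of locked to unlocked motion is smaller for the height than for the velocity by a factor of order $g/(\omega c)$.
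- The velocity and the temperature do not scale, because their locked parts go as $1/f$ and $A$.

## 7. Conclusion

We have reduced the compressible kinetic theory of a vibrated bed to the pair of equations (12) and (13), which determine the wave and the mean temperature together. These equations have a solution at every acceleration. They give the four periodic fluctuations (28), and they show that the steady description and its scaling in $Af$ apply well above the explicit threshold (19). Below the threshold, the wave carries the energy into the interior and the temperature rises from the plate.

The uniqueness and stability of the solution remain open, as do a convergence proof for the expansion and the calculation of the cycle-to-cycle fluctuations. Two predictions can be tested without fitting, in simulations of many layers of nearly elastic disks. One is the law $\delta\tau=\sqrt2\,gA$. The other is the reversal of the temperature gradient near the plate at $\Gamma_*=\sqrt{8\pi/3}\,N\sqrt{1-e^2}$ in a dilute bed.
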